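\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}%
  {\XXint\textstyle\scriptstyle{#1}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
  \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
  \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\avint}{\Xint-}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Differentiability in Laakso Space]{A Short Proof of Differentiability for Singular Measures in Laakso Space}
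\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eriksson-Bique, Pinamonti and Speight that Laakso space carries a continuum of mutually singular doubling measures for which Rademacher's theorem holds. The proof rests on one estimate, obtained by exchanging the digits of two independent points of the Cantor set. It also yields their measure zero universal differentiability sets and their Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, the points where a Lipschitz function on $\R^n$ is not differentiable form a Lebesgue null set. Cheeger \cite{Che99} found a version of this statement for doubling metric measure spaces with a Poincar\'e inequality. Among the basic examples is Laakso space $F$ \cite{Laa00}, a quotient of the product of $I=[0,1]$ with the middle third Cantor set $K$. It has dimension $Q=1+\log 2/\log 3$, and functions on it are differentiated with respect to the height $h\colon F\to I$.

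One may ask how far such a theorem determines the underlying null sets. In $\R^n$, a measure for which Rademacher's theorem holds must be absolutely continuous \cite{DR16}. Nevertheless, for $n\geq2$ there are null sets in which every real-valued Lipschitz function has a point of differentiability \cite{Pre90}. These are known as universal differentiability sets. In metric spaces even the measure class need not be determined: Schioppa \cite{Sch15} gave a space on which a continuum of mutually singular measures satisfy Cheeger's hypotheses. Eriksson-Bique, Pinamonti and Speight \cite{EPS} adapted his measures to $F$ and proved the three theorems below. Our purpose is to give a simpler proof of all three.

Identify $K$ with the set of binary sequences and let $q\colon I\times K\to F$ be the quotient map. For $w\in(0,1)$, let $\nu_w$ be the probability measure on $K$ under which the digits are independent and equal $0$ with probability $w$. Let $E_w\subset K$ consist of the sequences in which $0$ has limiting frequency $w$. Put
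\[
\mu_w=q_*(\calL^1\times\nu_w),\qquad N_w=q(I\times E_w).
\]

\begin{theorem}\label{thm:main}
The measures $\mu_w$, $w\in(0,1)$, are doubling and have the following properties.
\begin{enumerate}
\item Any two of them are mutually singular.
\item For every $w$, each Lipschitz function $f\colon F\to\R$ is differentiable at $\mu_w$-almost every point.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:uds}
If $w\neq1/2$, then $N_w$ is a Borel set with $\calH^Q(N_w)=0$ which contains a point of differentiability of each Lipschitz function $f\colon F\to\R$.
\end{theorem}

\begin{theorem}\label{thm:PI}
A $(1,1)$-Poincar\'e inequality holds on $(F,d,\mu_w)$ for each $w\in(0,1)$.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{EPS} adapts an argument of Capolli, Pinamonti and Speight \cite{CPS}. It introduces two families of sets with uniform density properties, proves that they are measurable, cuts a geodesic into infinitely many segments, and moves each segment to a nearby one on which $f$ is almost affine. Theorem \ref{thm:PI} is then proved separately, through an infinite chain of rectangles and a characterization of the Poincar\'e inequality by maximal functions. A different route, pointed out in \cite{EPS} for the Hausdorff measure, is the theory of Cheeger and Kleiner \cite{CK15}. They prove uniform Poincar\'e inequalities on inverse systems of graphs, pass to the limit, and show that the cotangent bundle given by Cheeger's theorem is one dimensional. For the Hausdorff measure on a family of Laakso spaces, the fact that $h$ is a chart is also recorded in \cite[Lemma 6.7]{BW25}.

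We use none of these tools. Choose two points $b,c\in K$ independently and climb from the bottom of the line over $b$ to the top of the line over $c$, replacing the digit $b_k$ by $c_k$ at a wormhole of order $k$ fixed in advance. At each height the position in $K$ takes some digits from $b$ and the rest from $c$, so its distribution is again $\nu_w$. This bounds the mean oscillation of $f$ by the mean of $|f_I|$, where $f_I$ is the derivative in the $I$ direction. Theorem \ref{thm:PI} follows at once. Since $f_I$ is linear in $f$, the same bound can be applied to $f-f_I(x)h$, and it shows that $f$ is differentiable at \emph{every} Lebesgue point $x$ of $f_I$. Apart from basic measure theory, we quote only Laakso's formula for the distance and the Lebesgue differentiation theorem.

The ingredients have precedents. Averaging over a family of curves is the method of Semmes \cite{Sem96}. It is used in \cite{Laa00} and in \cite[Sections 6--7]{CK15}, and Schioppa \cite{Sch15} notes that it would also apply to his example. Our path is modelled on the one in \cite[Section 5]{EPS}, which changes a single digit; changing all available digits in one pass is what removes the chaining. Mixing the coordinates of two independent samples is familiar from proofs of the Efron--Stein inequality \cite[Section 3.1]{BLM13}. Finally, applying a Poincar\'e inequality at a Lebesgue point of the gradient is the classical way to differentiate Sobolev functions \cite[Chapter 6]{EG92}.

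Section \ref{sec:prelim} fixes notation. Section \ref{sec:measures} treats singularity and doubling. Section \ref{sec:rademacher} contains the main estimate and the proofs of Theorems \ref{thm:main} and \ref{thm:uds}, and Section \ref{sec:pi} deduces Theorem \ref{thm:PI}.

\section{Preliminaries}\label{sec:prelim}

We identify $a\in\{0,1\}^{\N}$ with $\sum_{k\geq1}2a_k3^{-k}\in K$. A \emph{cylinder of order $n$} is a subset of $K$ obtained by prescribing the first $n$ digits. A \emph{triadic interval of order $n$} is an interval $[j3^{-n},(j+1)3^{-n}]\subset I$ with $j$ an integer. The wormhole levels of order $k\geq1$ are the points of
\[
W_k=\{j3^{-k}: 0<j<3^k,\ 3\nmid j\}.
\]
These sets are pairwise disjoint, and they have two evident properties.
\begin{enumerate}
\item[(W1)] A triadic interval of order $n$ meets $W_k$ for every $k\geq n$.
\item[(W2)] If $k<l$, then $\operatorname{dist}(W_k,W_l)\geq3^{-l}$.
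\end{enumerate}

\begin{definition}
Laakso space $F$ is obtained from $I\times K$ by identifying $(t,a)$ with $(t,b)$ whenever $t\in W_k$ and $a,b$ differ only in the $k$th digit. The quotient map is $q$, the height is $h(q(t,a))=t$, and $d(x,y)$ is the infimum of $\calH^1(p)$ over sets $p\subset I\times K$ for which $q(p)$ is a path from $x$ to $y$.
\end{definition}

Call a closed interval $J\subset I$ \emph{admissible} for $(s,a)$ and $(t,b)$ if it contains $s$ and $t$ and meets $W_k$ whenever $a_k\neq b_k$. The following formula is \cite[Proposition 1.2]{Laa00}; a detailed proof is in \cite{Cap}.

\begin{proposition}\label{prop:distance}
If $\ell$ is the least length of an admissible interval for $(s,a)$ and $(t,b)$, then $d(q(s,a),q(t,b))=2\ell-|s-t|$.
\end{proposition}

In particular $|s-t|\leq\ell\leq d(q(s,a),q(t,b))\leq2\ell$. So $h$ is $1$-Lipschitz, and each line $t\mapsto q(t,a)$ is an isometric copy of $I$. By (W1),
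\begin{equation}\label{eq:cell}
\operatorname{diam}q(T\times Z)\leq2\cdot3^{-n}
\end{equation}
if $T$ is a triadic interval and $Z$ is a cylinder, both of order $n$. Hence $q$ is continuous and $F$ is compact.

For $x\in F$, let $\kappa(x)$ be the smallest $a\in K$ with $q(h(x),a)=x$. The map $\kappa$ is Borel, because each set $\{\kappa\leq\xi\}=q(I\times(K\cap[0,\xi]))$ is compact. For a function $f$ on $F$ we abbreviate $f(q(t,a))$ to $f(t,a)$.

\begin{definition}
A function $f\colon F\to\R$ is \emph{differentiable} at $x$ if there is a number $Df(x)$ with
\[
f(y)-f(x)-Df(x)(h(y)-h(x))=o(d(x,y))\qquad\text{as }y\to x.
\]
If $f$ is Lipschitz, its \emph{vertical derivative} is
\[
f_I(x)=\limsup_{n\to\infty}\,n\big(f(h(x)+1/n,\kappa(x))-f(x)\big)
\]
when $h(x)<1$. We put $f_I(x)=0$ when $h(x)=1$.
\end{definition}

Thus $f_I$ is a bounded Borel function. Since $\kappa(q(t,a))=a$ for all but countably many $t$, for each $a\in K$ we have
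\begin{equation}\label{eq:vertical}
\frac{d}{dt}f(t,a)=f_I(t,a)\qquad\text{for almost every }t\in I.
\end{equation}

Balls $B(x,r)$ are closed; our estimates pass to open balls by letting the radius increase to $r$. We write $\avint_S$ for the average over $S$. A Borel measure $\mu$ on $F$ is \emph{doubling} if $0<\mu(B(x,2r))\leq C\mu(B(x,r))<\infty$ for some $C$ and all $x,r$. For such $\mu$ and any $g\in L^1(\mu)$, the Lebesgue differentiation theorem \cite[Section 3.4]{HKST} says that $\mu$-almost every $x$ is a \emph{Lebesgue point} of $g$, that is,
\[
\lim_{r\to0}\avint_{B(x,r)}|g-g(x)|\,d\mu=0.
\]

\section{Singularity and Doubling of the Measures}\label{sec:measures}

\subsection{Singularity}

\begin{proposition}\label{prop:singular}
The sets $N_w$ are Borel and pairwise disjoint, and $\mu_w(N_w)=1$. If $w\neq1/2$, then $\calH^Q(N_w)=0$.
\end{proposition}

\begin{proof}
The sets $E_w$ are Borel and pairwise disjoint, and $\nu_w(E_w)=1$ by the strong law of large numbers. Changing one digit does not affect membership of $E_w$. So $N_w=\kappa^{-1}(E_w)$ and $q^{-1}(N_w)=I\times E_w$, which gives the first assertion.

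Let $w\neq1/2$ and $\varepsilon>0$. As $\nu_{1/2}(E_w)=0$, we can cover $E_w$ by cylinders $Z_i$ of orders $n_i$ with $\sum_i2^{-n_i}<\varepsilon$. By \eqref{eq:cell}, $q(I\times Z_i)$ is a union of $3^{n_i}$ sets of diameter at most $2\cdot3^{-n_i}<2\varepsilon$. Since $3^Q=6$,
\[
\sum_i3^{n_i}(2\cdot3^{-n_i})^Q=2^Q\sum_i2^{-n_i}<2^Q\varepsilon.
\]
Letting $\varepsilon\to0$ gives $\calH^Q(N_w)=0$.
\end{proof}

\subsection{Rectangles and doubling}\label{sec:rectangles}

From now on we fix $w$ and write $\nu=\nu_w$, $\mu=\mu_w$ and $\theta=\min(w,1-w)$.

Let $x\in F$, $t=h(x)$ and $a=\kappa(x)$. For each $k$, choose a point $\tau_k\in W_k$ nearest to $t$. By (W1),
\begin{equation}\label{eq:tau}
|\tau_k-t|\leq3^{-k}.
\end{equation}
For $r>0$ define
\[
J_r=I\cap[t-r,t+r],\qquad A_r=\{b\in K: b_k=a_k\text{ whenever }|\tau_k-t|>r\},
\]
and call $R(x,r)=q(J_r\times A_r)$ a \emph{rectangle}. The digits left free in $A_r$ are exactly those for which $W_k$ meets $J_r$. Hence $q^{-1}(R(x,r))=J_r\times A_r$, and averages over $R(x,r)$ are averages over $J_r\times A_r$ with respect to $\calL^1\times\nu$. By \eqref{eq:tau} only finitely many digits are prescribed, so $\mu(R(x,r))=|J_r|\,\nu(A_r)>0$.

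\begin{lemma}\label{lem:rectangles}
Let $D=2\theta^{-2}$. For all $x\in F$ and $r>0$,
\[
B(x,r)\subset R(x,r)\subset B(x,4r)\qquad\text{and}\qquad\mu(R(x,2r))\leq D\mu(R(x,r)).
\]
Consequently $\mu$ is doubling.
\end{lemma}

\begin{proof}
If $q(s,b)\in B(x,r)$, then some admissible interval for $(t,a)$ and $(s,b)$ has length at most $r$. It lies in $J_r$, so $(s,b)\in J_r\times A_r$. Conversely, $J_r$ is admissible for any two points of $J_r\times A_r$, so $R(x,r)\subset B(x,4r)$.

The digits prescribed in $A_r$ but not in $A_{2r}$ are those with $r<|\tau_k-t|\leq2r$. If $k<l$ are two of them, then (W2) and \eqref{eq:tau} give
\[
|\tau_k-\tau_l|\geq3^{-l}\geq|\tau_l-t|>r,
\]
so $\tau_k$ and $\tau_l$ lie on opposite sides of $t$. There are therefore at most two such digits, and $\nu(A_{2r})\leq\theta^{-2}\nu(A_r)$. As $|J_{2r}|\leq2|J_r|$, the stated inequality follows. Finally,
\[
0<\mu(R(x,2r))\leq D^3\mu(R(x,r/4))\leq D^3\mu(B(x,r)),
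\]
and $B(x,2r)\subset R(x,2r)$.
\end{proof}

\section{Rademacher's Theorem for the Measures $\mu_w$}\label{sec:rademacher}

We first note that Theorem \ref{thm:uds} needs nothing beyond Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:uds} from Theorem \ref{thm:main}]
By Proposition \ref{prop:singular}, the Borel set $N_w$ is $\calH^Q$-null and has full $\mu_w$ measure. So it meets the set of points of differentiability of any Lipschitz function.
\end{proof}

\subsection{Exchanging digits}

The next estimate is the heart of the proof.

\begin{proposition}\label{prop:key}
There is $C=C(w)$ such that, for every Lipschitz $f\colon F\to\R$ and every ball $B=B(x,r)$,
\[
\avint_B\avint_B|f(y)-f(z)|\,d\mu(y)\,d\mu(z)\leq Cr\avint_{B(x,4r)}|f_I|\,d\mu.
\]
\end{proposition}

\begin{proof}
Use the notation of Section \ref{sec:rectangles}, with $J=J_r=[t_-,t_+]$, $A=A_r$ and $R=R(x,r)$. For $b,c\in A$ and $s\in J$, define $m_s=m_s(b,c)\in A$ by
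\[
(m_s)_k=\begin{cases}c_k&\text{if }\tau_k\leq s,\\ b_k&\text{if }\tau_k>s,\end{cases}
\]
and put $\gamma(s)=q(s,m_s)$.

For $s<s'$, the sequences $m_s$ and $m_{s'}$ differ only in digits with $s<\tau_k\leq s'$. So $[s,s']$ is admissible for $(s,m_s)$ and $(s',m_{s'})$, and $d(\gamma(s),\gamma(s'))=s'-s$ by Proposition \ref{prop:distance}. Thus $f\circ\gamma$ is Lipschitz. Since $\tau_k\to t$, the map $s\mapsto m_s$ is locally constant outside the closed countable set $\{t,\tau_1,\tau_2,\dots\}$. By \eqref{eq:vertical}, $(f\circ\gamma)'(s)=f_I(s,m_s)$ for almost every $s\in J$.

If $b_k\neq c_k$, then $\tau_k\in J$. Hence $m_{t_+}=c$, while $m_{t_-}$ can differ from $b$ only in a digit with $\tau_k=t_-$. So $\gamma$ runs from $q(t_-,b)$ to $q(t_+,c)$. Given $s_1,s_2\in J$, go from $q(s_1,b)$ down to $q(t_-,b)$, up along $\gamma$, and down to $q(s_2,c)$. Integrating the derivative of $f$ along these three pieces gives
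\begin{equation}\label{eq:path}
|f(s_1,b)-f(s_2,c)|\leq\int_J\big(|f_I(s,b)|+|f_I(s,m_s(b,c))|+|f_I(s,c)|\big)\,ds.
\end{equation}

Now choose $b$ and $c$ independently with distribution $\nu_A=\nu|_A/\nu(A)$. This is a product measure on the digits. For fixed $s$, the sequence $m_s(b,c)$ takes a fixed set of digits from $c$ and the others from $b$, so it also has distribution $\nu_A$. By Tonelli's theorem, each of the three terms on the right of \eqref{eq:path} has expectation
\[
\int_J\int_A|f_I(s,b)|\,d\nu_A(b)\,ds=|J|\avint_R|f_I|\,d\mu.
\]
Averaging also over $s_1,s_2\in J$, we obtain
\begin{equation}\label{eq:rectangle}
\avint_R\avint_R|f(y)-f(z)|\,d\mu(y)\,d\mu(z)\leq6r\avint_R|f_I|\,d\mu.
\end{equation}
By Lemma \ref{lem:rectangles} we have $B\subset R\subset B(x,4r)$, and each of these sets has measure at most $D^2$ times that of the previous one. So \eqref{eq:rectangle} gives the proposition with $C=6D^6$.
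\end{proof}

\subsection{Differentiability at Lebesgue points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Doubling is contained in Lemma \ref{lem:rectangles}, and (1) follows from Proposition \ref{prop:singular}. For (2), it suffices to show that a Lipschitz function $f$ is differentiable at each Lebesgue point $x$ of $f_I$.

Let $u=f-f_I(x)h$ and let $L$ be its Lipschitz constant. Then $u_I=f_I-f_I(x)$ outside the null set $\{h=1\}$. Fix $0<\varepsilon<1$, take $y\neq x$, and put $r=d(x,y)$. The balls $U=B(x,\varepsilon r)$ and $V=B(y,\varepsilon r)$ lie in $B(x,2r)$, which lies in $B(y,3r)$. By doubling, both have measure at least $\delta\mu(B(x,2r))$, where $\delta>0$ depends only on $\varepsilon$ and $w$. Applying Proposition \ref{prop:key} to $u$ on $B(x,2r)$ gives
\begin{align*}
|u(y)-u(x)|&\leq2L\varepsilon r+\avint_U\avint_V|u(z)-u(z')|\,d\mu(z)\,d\mu(z')\\
&\leq2L\varepsilon r+2C\delta^{-2}r\avint_{B(x,8r)}|f_I-f_I(x)|\,d\mu.
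\end{align*}
The last average tends to $0$ with $r$. Therefore
\[
\limsup_{y\to x}\frac{|f(y)-f(x)-f_I(x)(h(y)-h(x))|}{d(x,y)}\leq2L\varepsilon.
\]
As $\varepsilon$ was arbitrary, $f$ is differentiable at $x$ with $Df(x)=f_I(x)$.
\end{proof}

\section{The Poincar\'e Inequality}\label{sec:pi}

For Lipschitz $f$, write $\Lip[f](x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$ and $f_B=\avint_Bf\,d\mu$. As in \cite{EPS}, a \emph{$(1,1)$-Poincar\'e inequality} means that there are $C>0$ and $\lambda\geq1$ with
\[
\avint_B|f-f_B|\,d\mu\leq Cr\avint_{B(x,\lambda r)}\Lip[f]\,d\mu
\]
for every Lipschitz $f\colon F\to\R$ and every ball $B=B(x,r)$.

\begin{proof}[Proof of Theorem \ref{thm:PI}]
The left side is at most the double average in Proposition \ref{prop:key}, and $|f_I|\leq\Lip[f]$ everywhere by the definition of $f_I$. So the inequality holds with $\lambda=4$.
\end{proof}

\begin{remark}
The proofs of doubling, Theorem \ref{thm:main}(2) and Theorem \ref{thm:PI} use only two facts about $\nu$: the digits are independent, and each value of each digit has probability at least $\theta$. These conclusions therefore hold for $q_*(\calL^1\times\nu)$ whenever $\nu$ is a product probability measure with $\theta\leq\nu\{a:a_k=0\}\leq1-\theta$ for some $\theta>0$ and all $k$.
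\end{remark}

\end{document}
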